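\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\onehalf{{\textstyle\frac12}}
\def\onefourth{{\textstyle\frac14}}
\def\fpd#1#2{\frac{\partial #1}{\partial #2}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}

\title{The inverse problem for Newton's equations\\ with any number of degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract.} We solve the local inverse problem of the
calculus of variations, at generic points and in every dimension, for
the systems $\ddot q=B(t)\dot q+F(t,q)$ whose Jacobi endomorphism is
diagonalizable over the reals. This hypothesis holds whenever a convex
Lagrangian exists. Every Lagrangian is a sum of terms of three kinds:
one with a polynomial Hessian of bounded degree, Lagrangians of
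decoupled scalar or isotropic linear equations, and solutions of
Hilbert's fourth problem attached to subsystems with a central force.
For $\ddot q=F(q)$ the first term is kinetic minus potential energy.
Existence is thereby reduced to a finite-dimensional linear problem.}
\end{quote}

\section{Introduction}

Given a system $\ddot q^i=f^i(t,q,\dot q)$, $i=1,\ldots,n$, the inverse
problem of Lagrangian mechanics asks whether it has a regular
Lagrangian and, if so, what all its Lagrangians are. In other words,
one looks for the symmetric multiplier matrices $g_{ij}(t,q,\dot q)$
for which
\begin{equation}
g_{ij}(\ddot q^j-f^j)\equiv\frac{d}{dt}\left(\fpd{L}{\dot q^i}\right)-\fpd{L}{q^i}
\label{EL}
\end{equation}
for some $L$. We will answer both questions for Newton's equations
\begin{equation}
\ddot q=B(t)\dot q+F(t,q),\qquad q\in\R^n. \label{damped}
\end{equation}
Here $F$ is an arbitrary positional force, conservative or not, and the
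matrix $B$ accounts for linear damping, Coriolis forces or a uniform
magnetic field.

The multipliers are the solutions of the Helmholtz conditions (see
e.g.\ \cite{Sa}), and the difficulty lies in integrating these. Douglas
\cite{Dou} did so for $n=2$. For larger $n$ the results are organized by
the algebraic type of the Jacobi endomorphism $\Phi$. They cover the
case where $\Phi$ is scalar \cite{AT,SCM} and various classes where it
has distinct eigenvalues \cite{CPST,APST,DP1,DP2}; see \cite{PMM} for a
recent account. A generic system has no Lagrangian \cite{KM}, and there
are sufficient conditions for uniqueness \cite{Hen}. Among the systems
(\ref{damped}), the linear ones were studied in \cite{SEB}. The work
closest to ours is that of Henneaux and Shepley \cite{HS}, who analysed
spherically symmetric potentials in $\R^3$ and found that their
Lagrangians involve arbitrary functions. To our knowledge, no
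classification for general $n$ has been given even for $\ddot q=F(q)$.

Our starting point is the paper of Mestdag, Sarlet and Crampin
\cite{MSC}, who derived the analogues of the Helmholtz conditions for
Lagrangian equations with dissipative or gyroscopic forces, and left
their integration open. The connection associated with (\ref{damped})
is flat. For autonomous systems of this form, Theorem~3 of \cite{MSC}
therefore shows that every constant multiplier gives a dissipative
representation, and Theorem~4 shows that a gyroscopic multiplier is an
ordinary one. What remains of the existence question is thus the
classical problem.

The answer is as follows. A system can acquire unusual Lagrangians from
two kinds of subsystem. Some linear functions $x$ of $q$ may satisfy a
closed scalar equation, or a closed isotropic linear system. Or some
affine functions $z$ of $q$ may satisfy $\ddot z=\phi(t,q)z$; the point
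$[z]$ of projective space then moves along a straight line, so any
integrand with straight extremals may be added to a Lagrangian. We
prove that, modulo these two constructions, every multiplier is a
polynomial in $(q,\dot q)$ of degree less than $n$. For $\ddot q=F(q)$
it is a constant. In particular, a force field $F(q)$ without central
subsystems is variational only if it is conservative with respect to a
constant metric. Examples will show that both the central subsystems
and the non-constant polynomials are needed for existence, and not only
for the count of Lagrangians.

Let us be clear about the limits of the result. It is local, and holds
on an open dense set of points. It assumes that $\Phi$ is
diagonalizable over $\R$, with arbitrary multiplicities. Since $\Phi$
is self-adjoint for every multiplier, this is no restriction if one
looks for convex Lagrangians, or for all Lagrangians of a system which
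has a convex one. Jordan blocks are not treated. No analyticity is
assumed, and nothing is assumed about the dependence of $L$ on the
velocities.

Section~2 describes the subsystems. In Section~3 we use the fact that
the eigenspaces of $\Phi$ do not depend on the velocities to split a
multiplier into blocks, and we determine how each block depends on the
velocities. Section~4 removes a logarithmic term left over by that
analysis and contains the main theorems. Examples, including the
$N$-body problem, follow in Section~5. An appendix recalls a
construction from Hilbert's fourth problem.

\section{Basic set-up}

Everything is smooth and local, and $V=\R^n$. The substitution
$q=M(t)\tilde q$ with $2\dot M=BM$ removes the velocity term from
(\ref{damped}). The Jacobian of the new force is conjugate to
\[
-\Phi=\fpd{F}{q}+\onefourth B^2-\onehalf\dot B .
\]
So it suffices to study
\begin{equation}
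\ddot q=F(t,q),\qquad A:=\fpd{F}{q}=-\Phi. \label{newton}
\end{equation}
We use coordinates $(t,q,v)$. For $X\in V$ we write $D_X$ and
$\partial_X$ for the derivatives in the direction $X$ with respect to
$q$ and $v$; these are the horizontal and vertical covariant
derivatives of \cite{MSC}. If $T$ is a tensor, $DT$ and $\partial T$
have one more argument, placed first. A dot denotes the action of
$\Gamma=\partial/\partial t+D_v+\partial_F$, and a subscript $t$ the
partial time derivative. For constant $X$,
\begin{equation}
[\partial_X,\Gamma]=D_X,\qquad [D_X,\Gamma]=\partial_{AX}. \label{comm}
\end{equation}

A {\em multiplier\/} is a field of symmetric bilinear forms $g$
satisfying the Helmholtz conditions, which for (\ref{newton}) read
\[
C:=\partial g\ \mbox{ is totally symmetric},\qquad \dot g=0,\qquad
g(AX,Y)=g(X,AY).
\]
They hold if and only if (\ref{EL}) holds for some $L$, which is then
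unique up to a total derivative and has Hessian $g$. Equivalently, the
2-form
\[
\Omega_g=g_{ij}(dv^i-F^idt)\wedge(dq^j-v^jdt)
\]
is closed \cite{Sa,Hen,AT}. We allow $g$ to be singular, so that
multipliers and Lagrangians form vector spaces. We call $L$ {\em
regular\/} if $g$ is non-singular and {\em convex\/} if $g$ is positive
definite. Differentiating $\dot g=0$ with the help of (\ref{comm})
gives
\begin{equation}
\dot C=-Dg,\qquad \Gamma(\partial C)=-2\,DC,\qquad
\ddot C=C(A\,\cdot,\cdot,\cdot). \label{basic}
\end{equation}

Let $\ell:V\to\R^k$ be a constant linear surjection. We say that
$x=\ell q$ is an {\em isotropic subsystem\/} if $\ddot x=f(t,x)$ and
$\partial f/\partial x=\lambda I$. Thus either $k=1$, or
$f=\lambda(t)x+f_0(t)$. We say that $z=\ell q+m(t)$ is a {\em central
subsystem\/} if $k\geq3$ and $\ddot z=\phi(t,q)z$ for a scalar function
$\phi$. In the latter case, at points where $z\wedge\dot z\neq0$, we
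let $y$ be affine coordinates of the point $[z]\in\R P^{k-1}$, and we
put
\[
U=\{\alpha\circ\ell:\ \alpha\in(\R^k)^*,\ \alpha(z)=\alpha(\dot z)=0\}\subset V^*.
\]
A {\em Hamel function\/} is a function $\Lambda(y,\dot y)$, positively
homogeneous of degree one in $\dot y$, for which straight lines are
extremals \cite{Ham}. These are the integrands of Hilbert's fourth
problem, without the requirement of convexity.

\begin{prop} \label{prop1}
(i) The multipliers of an isotropic subsystem are the symmetric
matrices $h$ of first integrals of that subsystem for which $\partial
h$ and $Dh$ are totally symmetric at one instant. Its Lagrangians are
Lagrangians of (\ref{newton}).

(ii) For a central subsystem, every Hamel function $\Lambda(y,\dot y)$
is a Lagrangian of (\ref{newton}). The Hessians of these Lagrangians at
a given point fill the space $S^2U$.
\end{prop}

\begin{proof}
(i) If $\dot h=0$ then $\Gamma(\partial h)=-Dh$ and
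$\Gamma(Dh)=-\lambda\,\partial h$, so total symmetry propagates along
solutions. The third Helmholtz condition is void. The last assertion
follows from the chain rule for Euler-Lagrange expressions.

(ii) Since $z\wedge\dot z$ is conserved, $y$ moves along a straight
line, and the chain rule applies again. The Hessian of $\Lambda$ in
$\dot y$ annihilates $\dot y$ and is otherwise arbitrary, as the
functions $\Lambda(\dot y)$ show. The covectors annihilating $\dot y$
pull back to $U$.
\end{proof}

From now on $A$ is assumed to be diagonalizable over $\R$. On an open
dense set its distinct eigenvalues $\lambda_a$ have locally constant
multiplicities. Let $E_a$ be the eigenspaces, $P_a$ the projectors,
$N_a=\bigoplus_{b\neq a}E_b$, and $E_a^*\subset V^*$ the annihilator of
$N_a$. Sections of $E_a$ and $N_a$ are always taken independent of $v$.
Define a covector $\kappa_a$, zero on $E_a$, by
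\[
\kappa_a(Y)=\frac{D_Y\lambda_a}{\lambda_a-\lambda_b},\qquad Y\in E_b,\ b\neq a.
\]
For $X\in E_a$ and $Y\in E_b$, differentiating the eigenvalue equations
gives $P_a(D_ZA)X=(D_Z\lambda_a)X$ and
$P_a(D_ZA)Y=(\lambda_b-\lambda_a)P_aD_ZY$. As $(D_ZA)X$ is symmetric in
$Z$ and $X$, we obtain two relations familiar from the theory of
conservation laws \cite{Boi}: for $X\in E_a$ and $Y\in N_a$,
\begin{equation}
P_aD_XY=-\kappa_a(Y)X,\qquad\mbox{and}\qquad D_X\lambda_a=0\ \mbox{ if }\dim E_a\geq2.
\label{eigen}
\end{equation}
We call $\lambda_a$ {\em flat\/} if $\kappa_a$ vanishes identically,
and {\em focal\/} if it vanishes nowhere.

Flat eigenvalues give rise to isotropic subsystems. If $K$ is a field
of subspaces of $V^*$, its $q$-derived field consists of the sections
whose $q$-derivatives lie in $K$; this is a pointwise linear condition.
The $t$-derived field is defined likewise. For flat $\lambda_b$, take
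$q$-derived fields of $E_b^*$ until they stabilize. The result $K_b(t)$
is independent of $q$, and contains every covector which belongs to
$E_b^*(t,q)$ for all $q$ in an open set. Now take $t$-derived fields,
\[
K_b=K_b^0\supset K_b^1\supset\cdots\supset K_b^\infty .
\]
The last one is a constant space of left eigenvectors of $A$, so if
non-zero it defines an isotropic subsystem $x_b$. We let $r$ be the
least integer such that $K_b^r=K_b^\infty$ for all flat $\lambda_b$.
Clearly $r\leq n-1$, and $r=0$ if $F$ is independent of $t$.

Focal eigenvalues give rise to central subsystems. For focal
$\lambda_a$, let $\mathcal{Z}_a$ be the space of germs of functions
$\xi(q)+m(t)$, with $\xi\in V^*$ constant, such that
$\xi(F)+\ddot m=\lambda_a(\xi(q)+m)$. Since $\lambda_a$ depends on $q$,
such a germ is determined by $\xi$. If $\dim\mathcal{Z}_a\geq3$, a basis
of $\mathcal{Z}_a$ is a central subsystem $z_a$, with associated $y_a$
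and $U_a$.

A point is {\em generic\/} if near it the multiplicities are constant,
each eigenvalue is flat or focal, all the derived fields and the spaces
$\mathcal{Z}_a$ have constant dimension, and $z_a\wedge\dot z_a\neq0$
for each of the central subsystems $z_a$. By semicontinuity of the
dimensions involved, generic points form an open dense set. We work on
a small product of balls about such a point.

\section{Separation of the velocities}

Fix a multiplier $g$. The eigenspaces of $A$ are $g$-orthogonal, so
$g=\sum G_a$ with $G_a\in S^2E_a^*$. They do not depend on $v$ and $C$
is totally symmetric, so
\[
C=\sum C_a,\qquad C_a:=\partial G_a\in S^3E_a^*,\qquad\partial C_a\in S^4E_a^*.
\]
We put $\rho_a=\ddot C_a-\lambda_aC_a$. The last relation in
(\ref{basic}) says that $\sum\rho_a=0$.

One consequence of the Leibniz rule will be used throughout. If
$T\in S^kE_a^*$ and $\delta$ is a first-order derivative, then
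$(\delta T)(Y,\ldots)=-T(\delta Y,\ldots)$ for $Y\in N_a$. Hence
$\delta T$ vanishes when two of its arguments lie in $N_a$, and second
derivatives of $T$ vanish when three do.

\begin{lem} \label{lem1}
For all sections $Y,Z$ of $N_a$,
\begin{align}
C_a(D_ZY,\cdot,\cdot)&=0, \label{l1}\\
\Gamma(\partial C_a)&=-2\,DC_a, \label{l2}\\
D_YC_a&=\kappa_a(Y)C_a, \label{l3}\\
C_a(\kappa_a(Y)v-Y_t,\cdot,\cdot)+\kappa_a(Y)G_a&=\sigma_Y. \label{l4}
\end{align}
Here $\sigma_Y\in S^2E_a^*$ is given on $E_a$ by
$\sigma_Y(X,X')=g(Y,D_XX')$, and is independent of $v$.
\end{lem}

\begin{proof}
Let $X,X',X''$ be sections of $E_a$. Evaluate the second relation in
(\ref{basic}) on $(Z,Y,X,X')$. For each $d$, two of these arguments lie
in $N_d$, so the left-hand side vanishes. On the right only $C_a$
contributes, and this gives (\ref{l1}).

It follows that $\Gamma(\partial C_d)+2DC_d$ vanishes on a quadruple of
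eigenvectors unless three of them lie in $E_d$. These tensors have sum
zero, so each is zero, which is (\ref{l2}). In particular $DC_a$ is
totally symmetric, and (\ref{eigen}) gives
\[
(D_YC_a)(X,X',X'')=(D_XC_a)(Y,X',X'')=\kappa_a(Y)C_a(X,X',X'').
\]
Together with (\ref{l1}) this proves (\ref{l3}).

Finally, $\dot C=-Dg$ evaluated on $(X,Y,X')$ reads
\[
-C_a(\dot Y,X,X')=-\kappa_a(Y)G_a(X,X')+g(Y,D_XX').
\]
By (\ref{eigen}) and (\ref{l1}) we may replace $\dot Y=Y_t+D_vY$ here
by $Y_t-\kappa_a(Y)v$, which gives (\ref{l4}). Moreover
$\partial\sigma_Y(\cdot,X,X')=\sum_{b\neq a}C_b(\cdot,Y,D_XX')$, and this
vanishes by (\ref{l1}) for the blocks $b$.
\end{proof}

\begin{lem} \label{lem2}
Let $\xi$ be a covector obtained by inserting two vectors into $C_a$ at
a point $(t_1,q_1,v)$. If $\lambda_a$ is flat then $\xi\in K_a(t_1)$.
If $\lambda_a$ is focal and $\dim E_a\geq2$, then at time $t_1$ the
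function $\xi(F)-\lambda_a\,\xi(q-q_1)$ is constant on a ball about
$q_1$, whose radius is locally uniform in $(t_1,q_1)$.
\end{lem}

\begin{proof}
Keep $t_1$ and $v$ fixed. Since $V=N_a\oplus E_a$, every point of such
a ball is reached from $q_1$ by a curve tangent to $N_a$ followed by a
curve tangent to $E_a$. Along the first curve $C_a$ changes only by a
non-zero factor, by (\ref{l3}). So $\xi$ stays in $E_a^*$, and
$\xi(q-q_1)$ stays zero.

If $\lambda_a$ is flat, (\ref{eigen}) shows that $E_a^*$ is constant
along the second curve. Thus $\xi\in E_a^*$ on the whole ball. In the
other case, the $q$-differential of our function is
$\xi\circ(A-\lambda_a)-\xi(q-q_1)D\lambda_a$. It is zero at the points
of the first curve, and it annihilates $E_a$ everywhere by
(\ref{eigen}).
\end{proof}

We treat the two types of eigenvalue in turn. Let $J^rT$ denote the
collection of partial derivatives of $T$ of order exactly $r$ in
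$(q,v)$.

\begin{lem} \label{lem3}
If $\lambda_b$ is flat, then $J^rC_b$ and $J^r\dot C_b$ take values in
$S^3K_b^\infty$, and $J^r\rho_b$ takes values in $S^3K_b$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem2}, $C_b\in S^3K_b$. This settles the case where $K_b$
is constant, so assume that it is not; then $r\geq1$. The tensors
$C_{j,m}=\partial^jD^mC_b$ are totally symmetric, and hence lie in the
symmetric powers of $K_b$. From (\ref{l2}) and (\ref{comm}),
\[
\dot C_{j,0}=-(j+1)C_{j-1,1},\qquad j\geq1.
\]
We claim that $C_{j,0}\in S^{j+3}K_b^j$. If this holds for $j-1$, then
$C_{j,0}$ and $C_{j-1,1}$ lie in $S^{j+3}K_b^{j-1}$. Inserting a vector
$Z(t)$ annihilated by $K_b^{j-1}$ into the displayed relation gives
$C_{j,0}(\dot Z,\ldots)=0$, which is the claim for $j$.

If $\dim E_b=1$ then $K_b^1=0$. So $\partial C_b=0$, and $DC_b=0$ by
(\ref{l2}). Thus $C_b$ depends on $t$ only, and the assertions follow.

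If $\dim E_b\geq2$ then $\lambda_b$ depends on $t$ only. On tensors
which depend on $v$ only through the covectors in $K_b(t)$, the
relations (\ref{comm}) become
\begin{equation}
[\partial,\Gamma]=D,\qquad[D,\Gamma]=\lambda_b(t)\,\partial. \label{comm2}
\end{equation}
This applies to $C_b$, to $\dot C_b$ (because
$\partial\dot C_b=-DC_b$), and to all their derivatives in $(q,v)$.
Differentiating (\ref{l2}) now gives
\[
\dot C_{j,m}=-(j+1)C_{j-1,m+1}-m\lambda_bC_{j+1,m-1},\qquad j\geq1.
\]
The tensor $C_{r,0}$ lies in the constant space $S^{r+3}K_b^\infty$. By
induction on $m$, so does $C_{r-m,m}$ for every $m\leq r$. This is the
assertion about $J^rC_b$. By (\ref{comm2}), $J^r\dot T$ is a linear
combination of $J^rT$ and $\Gamma(J^rT)$ for $T=C_b$ and $T=\dot C_b$.
Hence $J^r\dot C_b$ and $J^r\ddot C_b$ also take values in
$S^3K_b^\infty$.
\end{proof}

For each focal $\lambda_a$ choose a section $Y_a$ of $N_a$ with
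$\kappa_a(Y_a)=1$, and put
\[
w=\sum_{a\ \rm focal}P_a(Y_a)_t,\qquad u=v-w,\qquad
e=\frac{\partial}{\partial t}+D_w,
\]
\[
\gamma_a=\sigma_{Y_a},\qquad H_a=G_a-\gamma_a,\qquad c_a=H_a(u,\cdot).
\]
Then $\partial H_a=C_a$, and (\ref{l4}) for $Y_a$ says that
\begin{equation}
C_a(u,\cdot,\cdot)=-H_a. \label{euler}
\end{equation}
So $H_a$ is homogeneous of degree $-1$ in $u$, in the sense of Euler's
relation, and $c_a$ is independent of $v$.

\begin{lem} \label{lem4}
If $\lambda_a$ is focal and $Y\in N_a$, then
\begin{gather}
\dot H_a=Dc_a,\qquad D_Yc_a=\kappa_a(Y)c_a,\qquad\sigma_Y=\kappa_a(Y)\gamma_a, \label{f1}\\
e(c_a)=-H_a(D_uw,\cdot),\qquad H_a(F-e(w),\cdot)=0. \label{f2}
\end{gather}
In particular $Dc_a$ is symmetric, and $\rho_a=-D^2c_a$.
\end{lem}

\begin{proof}
Suppose that $Z$ and $C_a(Z,\cdot,\cdot)$ are both independent of $v$.
Since the latter is homogeneous of degree $-2$ it vanishes, and then
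$H_a(Z,\cdot)=0$ by (\ref{euler}). This observation applies to the
vectors in (\ref{l1}). It also applies to $\kappa_a(Y)w-Y_t$, because
(\ref{l4}) can be written as
\[
C_a(\kappa_a(Y)w-Y_t,\cdot,\cdot)=\sigma_Y-\kappa_a(Y)\gamma_a .
\]
We conclude that $\sigma_Y=\kappa_a(Y)\gamma_a$ and, using
(\ref{eigen}), that
\begin{equation}
\dot H_a(Y,\cdot)=-H_a(\dot Y,\cdot)=\kappa_a(Y)c_a. \label{offdiag}
\end{equation}
On $E_a\times E_a$ the equation $\dot g=0$ gives
$\dot H_a=-\dot\gamma_a$. So all components of $\dot H_a$ are affine in
$u$.

Now use $(t,q,u)$ as coordinates, and mark derivatives at fixed $u$ by
a prime. Then
\[
\Gamma=D'_u+(e'-\partial_{D_uw})+\partial_{F-e(w)} .
\]
Applied to $H_a$, the three parts give terms homogeneous of degrees
$0$, $-1$ and $-2$. Their sum is affine in $u$. Hence $\dot H_a$ is
independent of $u$, and
\[
D'_uH_a=\dot H_a,\qquad e'(H_a)=C_a(D_uw,\cdot,\cdot),\qquad
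C_a(F-e(w),\cdot,\cdot)=0 .
\]
Inserting $u$ in these relations gives $Dc_a=\dot H_a$ and (\ref{f2}).
The remaining part of (\ref{f1}) is (\ref{offdiag}). Lastly,
(\ref{comm}) gives $\dot C_a=-DH_a$, and then
$D\dot H_a=-\ddot C_a+\lambda_aC_a$.
\end{proof}

\section{Reduction to a finite-dimensional problem}

By Lemma~\ref{lem4}, $H_a$ is itself a multiplier if $c_a=0$. A
non-zero $c_a$ would correspond to a term like $u\log u$ in the
Lagrangian. Several such terms can cancel each other's defects. This
happens for the free particle when the $q^i$ are regarded as the
coefficients of a polynomial and its roots are used as coordinates
(Calogero's goldfish \cite{Cal}). We must show that it cannot happen
between different eigenvalues.

\begin{lem} \label{lem5}
For every focal $\lambda_a$ we have $c_a=0$.
\end{lem}

\begin{proof}
Suppose not. Pass to an open set on which each $c_a$ is either
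identically zero or nowhere zero, with at least one of the second kind.
Let $I$ be the set of indices of the second kind, let
$I_1=\{a\in I:\dim E_a=1\}$, and put $c=\sum_{a\in I}c_a$. In the first
two steps $t$ is fixed.

{\em Step 1.} We claim that for $q_1$ in an open dense set, for
$a\in I$, and for a constant vector $Y\in N_a(q_1)$,
\begin{equation}
c_a(q_1+sY)=\frac{c_a(q_1)}{1-s\kappa_a(Y)}, \label{pole}
\end{equation}
where $\kappa_a$ is evaluated at $q_1$ and $s$ is small.

Let $a\in I_1$, and write $c_a=D\varphi$. By (\ref{f1}) the direction of
$c_a$ is constant on the level sets of $\varphi$. So these are pieces of
hyperplanes $\eta(\varphi)\cdot q=m(\varphi)$, as in Temple's
conservation laws \cite{Tem}. Differentiation gives
$c_a=\eta/(m'-\eta'\cdot q)$. The denominator is affine on each
hyperplane, and (\ref{f1}) identifies its slope. This proves
(\ref{pole}).

Let $a\in I\setminus I_1$. Consider the affine functions $\zeta$ of $q$
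for which $D\zeta(F)-\lambda_a\zeta$ is constant near $q_1$. For $q_1$
in an open dense set this space is locally independent of $q_1$, and a
basis $z$ of it satisfies $z(q_1)\neq0$. By Lemma~\ref{lem2} and
(\ref{euler}), $c_a(q)$ is the differential of a member of this space
which vanishes at $q$. So the closed form $c_a$ annihilates the fibres
of the submersion $q\mapsto[z(q)]$. It is therefore the pull-back by
$z$ of a form with coefficients homogeneous of degree $-1$.
Differentiating the defining property of $\zeta$ gives
\begin{equation}
D_Yz=-\kappa_a(Y)z,\qquad Y\in N_a. \label{radial}
\end{equation}
Hence $z(q_1+sY)=(1-s\kappa_a(Y))z(q_1)$, and (\ref{pole}) follows.

{\em Step 2.} We claim that $\kappa_a$ vanishes on $E_b$ whenever
$a\in I$ and $b\notin I_1$. By Lemma~\ref{lem4}, $D^2c$ is the sum of
the $\rho_d$ over the flat eigenvalues. A constant vector $X$ belonging
to a focal eigenspace at $q_1$ is annihilated by every $K_d$. So
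Lemma~\ref{lem3} shows that $c(X)$ is a polynomial in $q$.

We may assume $b\neq a$. Take $X\in E_a(q_1)$ with $c_a(X)\neq0$, and
$Y\in E_b(q_1)$. By (\ref{pole}),
\[
c(q_1+sY)(X)=\frac{c_a(q_1)(X)}{1-s\kappa_a(Y)}+c_b(q_1+sY)(X),
\]
where the last term is absent if $b\notin I$. If $b\in I\setminus I_1$,
then (\ref{radial}) for $b$ shows that $X-s\kappa_b(X)Y$ is tangent to
the fibre of $[z]$ at $q_1+sY$. The last term therefore equals
\[
s\kappa_b(X)\,c_b(q_1+sY)(Y)=s\kappa_b(X)\,c(q_1+sY)(Y),
\]
which is a polynomial in $s$. In both cases the fraction must be a
polynomial too, so $\kappa_a(Y)=0$. By continuity the claim holds at
all points.

{\em Step 3.} Since $\kappa_a\neq0$, Step 2 shows that $I_1$ is not
empty. It also shows that for each $a\in I_1$ there are $b\in I_1$ and
$Y\in E_b$ with $\kappa_a(Y)\neq0$. For $X\in E_a$ we have $P_bD_XX=0$
by (\ref{l1}), because $C_b\neq0$ and $\dim E_b=1$. Thus $\sigma_Y=0$,
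and (\ref{f1}) gives $\gamma_a=0$. So $G_a=H_a$ for all $a\in I_1$.

Let $E'=\bigoplus_{a\in I_1}E_a$, let $N'$ be the sum of the other
eigenspaces, and put $\beta_a=Dc_a$. For $a\in I_1$ the form $\beta_a$
annihilates $N'$, by (\ref{f1}) and Step 2. The equation $\dot g=0$ on
$E'\times E'$ therefore gives
\begin{equation}
\sum_{a\in I_1}\beta_a=0. \label{abel}
\end{equation}
For $a\in I_1$ we have $H_a=c_a\otimes c_a/c_a(u)$. As $e(c_a)$ is
independent of $u$, (\ref{f2}) implies that for some functions
$\mu_a(t,q)$
\begin{equation}
c_a\circ Dw=\mu_ac_a,\qquad e(c_a)=-\mu_ac_a,\qquad c_a(F-e(w))=0. \label{mu}
\end{equation}
In particular $F-e(w)\in N'$. Differentiating the last relation in
(\ref{mu}) with respect to $q$ gives
$c_a\circ(A-e(Dw)-(Dw)^2)=0$, that is,
\begin{equation}
\lambda_a=e(\mu_a)+\mu_a^2. \label{riccati}
\end{equation}

Now take $a,b,X,Y$ as above, with $X\neq0$, so that
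$\beta_a(X,Y)=\kappa_a(Y)c_a(X)\neq0$. Modulo $N'$ we have
$D_Xw=\mu_aX$ and $D_Yw=\mu_bY$. Hence the exterior derivative of the
first relation in (\ref{mu}) gives
\[
(D_Y\mu_a)\,c_a(X)=(\mu_a-\mu_b)\beta_a(X,Y).
\]
On the other hand, $\sum_{I_1}c_d$ is independent of $q$ by
(\ref{abel}). So is its time derivative, which is
$-\sum_{I_1}\mu_dc_d$. Differentiating this along $Y$ and evaluating on
$X$, we find
\[
(D_Y\mu_a)\,c_a(X)+\mu_a\beta_a(X,Y)+\mu_b\beta_b(X,Y)=0 .
\]
By (\ref{abel}), $\beta_b(X,Y)=-\beta_a(X,Y)$. The last two displayed
equations then give $2(\mu_a-\mu_b)\beta_a(X,Y)=0$. Thus $\mu_a=\mu_b$
on an open set, and (\ref{riccati}) yields $\lambda_a=\lambda_b$, a
contradiction.
\end{proof}

\begin{lem} \label{lem6}
Let $\lambda_a$ be focal. If $\dim\mathcal{Z}_a\geq3$, then $H_a$ is
the Hessian of a Hamel function of the central subsystem $z_a$.
Otherwise $H_a=0$.
\end{lem}

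\begin{proof}
By Lemmas~\ref{lem4} and~\ref{lem5}, $H_a$ is a multiplier and
$H_a(u,\cdot)=0$. If $\dim E_a=1$ this forces $H_a=0$, so let
$\dim E_a\geq2$.

Take $\xi$ in the image of $H_a$ at some point, and let $q(t)$ be the
solution through that point. As $\dot H_a=0$, $\xi$ remains in the
image of $H_a$ along the solution. By (\ref{euler}) and
Lemma~\ref{lem2}, $\xi(F)-\lambda_a\,\xi(q-q(t))$ is independent of
$q$. Setting $q=q(t)$ shows that it equals $\xi(\ddot q(t))$. Thus
$\xi(q-q(t))$ is a member $\zeta$ of $\mathcal{Z}_a$ with
$\zeta=\dot\zeta=0$ at the given point. If $\dim\mathcal{Z}_a\leq2$,
then at a dense set of points zero is the only such member, so $H_a=0$.
Otherwise we have shown that $H_a\in S^2U_a$.

Let $\Pi$ be the submersion which sends $(t,q,v)$ to the projective line
spanned by $z_a$ and $\dot z_a$. Its fibre through the given point is
defined by the equations $\zeta=\dot\zeta=0$, for those
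$\zeta\in\mathcal{Z}_a$ which satisfy them there. At that point
$d\zeta=\xi(dq-v\,dt)$ and $d\dot\zeta=\xi(dv-F\,dt)$. So the tangent
spaces to the fibres lie in the kernel of the closed form
$\Omega_{H_a}$, and $\Omega_{H_a}=\Pi^*\omega$ for a closed 2-form
$\omega$ on the space of lines.

Since $\Omega_{H_a}$ vanishes when $(t,q)$ is held fixed, $\omega$
vanishes on the family of lines through any one point. By the appendix,
$\omega$ is the Cartan 2-form of a Hamel function $\Lambda$. The
Lagrangian $\Lambda(y_a,\dot y_a)$ then has Cartan 2-form
$\Omega_{H_a}$, and hence Hessian $H_a$.
\end{proof}

We can now prove the main result.

\begin{thm} \label{thm1}
Suppose that $A$ is diagonalizable over $\R$. Near a generic point, the
Lagrangians of (\ref{newton}) are exactly the functions
\begin{equation}
L=L_0+\sum_bL_b(t,x_b,\dot x_b)+\sum_a\Lambda_a(y_a,\dot y_a). \label{main}
\end{equation}
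Here $L_b$ is any Lagrangian of the isotropic subsystem $x_b$,
$\Lambda_a$ is any Hamel function of the central subsystem $z_a$, and
$L_0$ is any Lagrangian of (\ref{newton}) whose Hessian is a polynomial
in $(q,v)$ of degree at most $r\leq n-1$, with coefficients depending
on $t$.
\end{thm}

\begin{proof}
These functions are Lagrangians by Proposition~\ref{prop1}. Conversely,
let $g$ be a multiplier. By Lemma~\ref{lem6} we may subtract the $H_a$,
and so assume that $C_a=0$ for all focal eigenvalues. Then
$\sum\rho_b=0$, summed over the flat ones. The spaces $S^3K_b$ are
independent, so Lemma~\ref{lem3} gives $J^r\rho_b=0$ for each $b$.

Let $t_0$ be the time coordinate of our point. At $t=t_0$ there is a
field of symmetric forms $h$ with $\partial h=C_b$ and $Dh=-\dot C_b$.
Indeed, the compatibility conditions hold by (\ref{l2}):
$\partial\dot C_b=-DC_b$, and
$D\dot C_b=\Gamma(DC_b)+\lambda_b\,\partial C_b$ is totally symmetric.
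We will construct a multiplier $g_b$ of the subsystem $x_b$ such that
$T_b=C_b-\partial g_b$ satisfies
\begin{equation}
J^rT_b=J^r\dot T_b=0. \label{goal}
\end{equation}
For any multiplier $g_b$ of that subsystem, (\ref{basic}) gives
$\ddot T_b=\lambda_bT_b+\rho_b$. There are three cases.

Suppose that $K_b$ is constant. Then $\rho_b\in S^3E_b^*$, while the
other $\rho_d$ vanish on $E_b^3$, so $\rho_b=0$. We can take $h$ to be
a function of $(x_b,\dot x_b)$ with values in $S^2K_b$. Extend it to a
multiplier $g_b$ by Proposition~\ref{prop1}. Then $T_b$ and $\dot T_b$
vanish at $t_0$, and hence everywhere.

Suppose that $K_b$ is not constant and $\dim E_b=1$. We saw in the
proof of Lemma~\ref{lem3} that $r\geq1$ and that $C_b$ depends on $t$
only. So $g_b=0$ will do.

Suppose finally that $K_b$ is not constant and $\dim E_b\geq2$. The
derivatives of $h$ of order $r+1$ are totally symmetric tensors, so by
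Lemma~\ref{lem3} they lie in $S^{r+3}K_b^\infty$. Subtracting from $h$
its Taylor polynomial of degree $r$ therefore leaves a function of
$(x_b,\dot x_b)$ with values in $S^2K_b^\infty$ and with totally
symmetric derivatives. Extend it to a multiplier $g_b$. Then
(\ref{goal}) holds at $t_0$. By (\ref{comm2}) and $J^r\rho_b=0$, the
pair $(J^rT_b,J^r\dot T_b)$ satisfies a homogeneous linear system of
ordinary differential equations along each solution. So (\ref{goal})
holds everywhere.

The multiplier $p=g-\sum g_b$ has $\partial p=\sum T_b$ and
$Dp=-\sum\dot T_b$. By (\ref{goal}) it is a polynomial in $(q,v)$ of
degree at most $r$.
\end{proof}

The polynomial multipliers of degree at most $r$ form a
finite-dimensional space, since each is determined by its value at one
instant. For them the Helmholtz conditions are linear ordinary
differential equations and linear algebraic constraints on finitely
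many functions of $t$. Let $\mathcal{G}_0\subset S^2V^*$ be the space
of their values at the point under consideration.

\begin{thm} \label{thm2}
Suppose that $A$ is diagonalizable over $\R$. The system (\ref{newton})
has a regular Lagrangian near a generic point if and only if the space
\[
\mathcal{G}=\mathcal{G}_0+\sum_aS^2U_a ,
\]
where the sum is over the central subsystems $z_a$, contains a
non-singular form. It has a convex Lagrangian if and only if
$\mathcal{G}$ contains a positive definite form. At points where $A$ is
not diagonalizable over $\R$ there is no convex Lagrangian.
\end{thm}

\begin{proof}
Constant elements of $S^2K_b^\infty$ are multipliers, so the Hessians
of the $L_b$ take values in $\mathcal{G}_0$. By Theorem~\ref{thm1} and
Proposition~\ref{prop1}, $\mathcal{G}$ is then exactly the set of
values of multipliers at the point. The last assertion follows from the
third Helmholtz condition.
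\end{proof}

For time-independent forces the polynomial part is explicit, also in
the presence of scalar friction. Subsystems of (\ref{damped}) are
understood as those of the equivalent system (\ref{newton}).

\begin{cor} \label{cor1}
Consider $\ddot q=F(q)-\nu\dot q$, where $\nu$ is a constant and
$\partial F/\partial q$ is diagonalizable over $\R$. Then in
(\ref{main}), up to a total derivative,
\[
L_0=e^{\nu t}\left(\onehalf\gamma(\dot q,\dot q)-W(q)\right),
\]
where $\gamma$ is a constant symmetric form and $\gamma(F,\cdot)=-dW$.
If there is no central subsystem, a regular (convex) Lagrangian exists
if and only if $F$ is a gradient for some constant non-singular
(positive definite) metric. If there is no isotropic subsystem either,
the $L_0$ are the only Lagrangians; for $\nu\neq0$ no regular
Lagrangian is then independent of time.
\end{cor}

\begin{proof}
The substitution $q=e^{-\nu t/2}\tilde q$ leads to a system
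(\ref{newton}) whose spaces $K_b$ are constant, so $r=0$. A multiplier
which depends on $t$ only is constant, and the third Helmholtz
condition says that $\gamma(F,\cdot)$ is closed. Now transform back and
apply Theorems~\ref{thm1} and~\ref{thm2}.
\end{proof}

For a central subsystem, $\phi$ is an eigenvalue of $A$ of multiplicity
at least $k-1\geq2$. So the last conclusion of Corollary~\ref{cor1}
applies, for example, whenever the eigenvalues are simple and no left
eigenvector has constant direction.

\begin{cor} \label{cor2}
If $\ddot q=F(q)$ has a convex Lagrangian which is smooth at zero
velocity, then near each point of an open dense set $F$ is conservative
with respect to a constant Euclidean metric.
\end{cor}

\begin{proof}
Here we can take $w=0$. Each $H_a$ is homogeneous of degree $-1$ in $v$
and smooth at $v=0$, so it vanishes. By the proof of
Theorem~\ref{thm1}, the Hessian at a generic point with small velocity
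then lies in $\mathcal{G}_0$, which consists of constant multipliers.
\end{proof}

\section{Illustrative examples and concluding remarks}

Our first example shows that the terms $S^2U_a$ cannot be left out of
Theorem~\ref{thm2}. In $\R^3$ consider
\[
\ddot q=-\frac{q}{\varrho^3},\qquad\varrho=\sqrt{q_1^2+q_2^2}.
\]
A constant multiplier $\gamma$ must have $\gamma(q,\cdot)$ proportional
to $d\varrho$. So $\gamma$ is a multiple of $dq_1^2+dq_2^2$, and the
force is not conservative for any constant metric of any signature. But
the whole system is central, and the length element of the sphere is a
Hamel function. We obtain the Lagrangian
\[
L=\onehalf(\dot q_1^2+\dot q_2^2)+\frac1\varrho+\frac{|q\times\dot q|}{|q|^2}.
\]
Its Hessian is $dq_1^2+dq_2^2+(J\cdot dq)^2/|J|^3$, where
$J=q\times\dot q$, and is positive definite wherever $J_3\neq0$. The
last term of $L$ is the one found by Henneaux and Shepley \cite{HS} as
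a source of non-uniqueness. Here it is needed for existence. It is
singular at zero velocity, as Corollary~\ref{cor2} requires.

The second example shows that non-constant polynomial multipliers occur
once gyroscopic forces are present. Let $h$ be any function with
$h'\neq0$, and consider
\[
\ddot q_1=-q_1,\qquad\ddot q_2=2\dot q_3,\qquad
\ddot q_3=-2\dot q_2+h(s),\qquad s=q_3-\onehalf q_1^2 .
\]
Here $-\Phi=-I+h'(s)\,\partial/\partial q_3\otimes ds$. So for any
multiplier $g$, the covector $g(\partial/\partial q_3,\cdot)$ is
proportional to $ds=dq_3-q_1dq_1$. A multiplier independent of the
velocities is independent of $q$ by (\ref{basic}), and must therefore
be singular. Thus no regular Lagrangian is quadratic in the velocities.
However, put
\[
\theta=\dot q_2+\onehalf(\dot q_1^2-q_1^2),\qquad
L=\onehalf\theta^2-2s\theta+\onehalf\dot s^2+\int h(s)\,ds .
\]
In the coordinates $(q_1,q_2,s)$, the Euler-Lagrange equations say that
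$p=\theta-2s$ is constant, that $p\,(\ddot q_1+q_1)=0$, and that
$\ddot s=-2\theta+h(s)$. For $p\neq0$ this is the given system. The
Hessian is $(dq_2+\dot q_1dq_1)^2+ds^2+p\,dq_1^2$, which is positive
definite for $p>0$. Subtracting from it the multiplier
$\frac32(\dot q_1^2+q_1^2)\,dq_1^2$ of the isotropic subsystem $q_1$
leaves a multiplier of degree one. This agrees with
Theorem~\ref{thm1}, since $r=1$ here.

Consider, finally, the gravitational problem of $N\geq3$ bodies in
$\R^3$, with masses $m_i$ and $r_{ij}=q_j-q_i$. The Jacobian $A$ is
symmetric for the mass metric. The polynomials $|r_{ij}|^2$ are
irreducible and distinct, so $1$ and the $|r_{ij}|$ are linearly
independent over the rational functions.

A constant multiplier, viewed as an endomorphism through the mass
metric, must therefore commute with the contribution of each pair to
$A$. Up to a factor, this contribution is the tensor product of a rank
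one projector on $\R^N$ with $3r_{ij}r_{ij}^T-|r_{ij}|^2I$. These
operators generate all endomorphisms of the space of relative
positions. So the multiplier is a multiple of the mass metric plus a
form in the centre of mass. A constant left eigenvector $\xi$ gives the
constant multiplier $\xi\otimes\xi$, so isotropic subsystems involve
only the centre of mass.

As for central subsystems, a covector $\xi=(\xi_1,\ldots,\xi_N)$
satisfies
\[
\xi(F)=\sum_{i<j}\frac{\eta_{ij}\cdot r_{ij}}{|r_{ij}|^3},\qquad
\eta_{ij}=m_j\xi_i-m_i\xi_j .
\]
If $\zeta,\zeta'$ are independent components of a central subsystem,
then $\zeta'\ddot\zeta=\zeta\ddot\zeta'$ gives
$\zeta'\,\eta_{ij}\cdot r_{ij}=\zeta\,\eta'_{ij}\cdot r_{ij}$ for every
pair. So $\zeta$ is a multiple of $\eta_{ij}\cdot r_{ij}$ whenever
$\eta_{ij}\neq0$, and this can hold for at most one pair. Since
$N\geq3$, all $\eta_{ij}$ vanish, and $\zeta$ involves only the centre
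of mass. By Corollary~\ref{cor1}, near generic points {\em every
Lagrangian of the $N$-body problem is a multiple of the usual one, plus
a Lagrangian for the free motion of the centre of mass, plus a total
derivative}. The freedom found in \cite{HS} for the Kepler problem
disappears with the third body.

Some questions remain. We do not know whether the bound on the degree
in Theorem~\ref{thm1} is sharp for $r\geq2$. When $A$ has non-real
eigenvalues or Jordan blocks, only indefinite Lagrangians are possible,
and we have not classified them. When $B$ depends on $q$, the
eigenspaces of $\Phi$ in general depend on the velocities, and the
splitting used in Section~3 is no longer available.

\section*{Appendix}

We recall the correspondence used in Lemma~\ref{lem6}, which belongs to
the symplectic approach to Hilbert's fourth problem \cite{AP}. Let
$\omega$ be a closed 2-form on an open set of oriented lines, vanishing
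on the family of lines through each point. Pull it back to the bundle
of oriented directions $(y,[\dot y])$. There it vanishes on the fibres,
so locally it has a primitive $p_i\,dy^i$, with $p_i(y,\dot y)$
homogeneous of degree zero in $\dot y$. The vector field
$\dot y^j\partial/\partial y^j$ lies in the kernel of $dp_i\wedge dy^i$,
which means that
\[
\dot y^i\fpd{p_i}{\dot y^j}=0,\qquad
\dot y^j\fpd{p_i}{y^j}=\dot y^j\fpd{p_j}{y^i}.
\]
Put $\Lambda=p_i\dot y^i$. The first relation says that
$p_i=\partial\Lambda/\partial\dot y^i$, so that the pull-back of
$\omega$ is the Cartan 2-form of $\Lambda$. The second says that
straight lines satisfy the Euler-Lagrange equations of $\Lambda$. Thus
$\Lambda$ is a Hamel function.

\end{document}
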